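\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ve}{\varepsilon}
\newcommand{\RR}{\mathbf R}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\osc}{\operatorname{osc}}
\allowdisplaybreaks

\begin{document}
\title{\Large\bf Zero dissipation limit of the full compressible
Navier--Stokes equations with large Riemann initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} The one-dimensional Navier--Stokes equations of an
ideal polytropic gas are solved with Riemann data whose Euler solution has no
shock. For waves of arbitrary strength and every $\gamma>1$, the solution
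converges to the Riemann solution as the viscosity $\ve$ and the heat
conductivity $\nu\ve$ vanish, even if a vacuum forms. Without vacuum the
relative entropy is $O(\ve+\sqrt{\ve t})$, and this rate is sharp whenever a
contact discontinuity is present. If the contact is weak, the convergence is
uniform away from $t=0$ and $x=0$, however strong the rarefactions are. In that
case the wave pattern is also asymptotically stable under arbitrarily large
perturbations.

\section{Introduction}
This paper concerns the limit $\ve,\kappa\to0$ in the equations of a viscous
heat-conducting gas, written in mass coordinates,
\begin{equation}\label{NS}
\left\{\begin{aligned}
&v_t-u_x=0,\\
&u_t+p_x=\ve\Big(\frac{u_x}v\Big)_x,\\
&\Big(c_v\theta+\frac{u^2}2\Big)_t+(pu)_x
 =\kappa\Big(\frac{\theta_x}v\Big)_x+\ve\Big(\frac{uu_x}v\Big)_x.
\end{aligned}\right.
\end{equation}
The state $W=(v,u,\theta)$ consists of specific volume, velocity and
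temperature, and it starts from the Riemann data
\begin{equation}\label{data}
W(0,x)=W_\pm=(v_\pm,u_\pm,\theta_\pm)\quad\text{for }\pm x>0,
\qquad v_\pm,\theta_\pm>0.
\end{equation}
The gas is ideal and polytropic: $p=R\theta/v$, $c_v=R/(\gamma-1)$ and
$c_p=\gamma c_v$, with $R>0$ and $\gamma>1$. Its entropy is
$s=c_v\ln\theta+R\ln v$.

For artificial viscosity, the inviscid limit was justified by Goodman--Xin
\cite{GX} for piecewise smooth solutions and by Bianchini--Bressan \cite{BB} for
small BV solutions. For the isentropic Navier--Stokes equations, Hoff--Liu
\cite{HL} treated shocks and Xin \cite{X} rarefaction waves. General data are
considered by Chen--Perepelitsa \cite{CP} and Chen--Kang--Vasseur \cite{CKV}.

For the full system most results use well-prepared data. See Huang--Wang--Yang
\cite{HWY} for composite waves, Li--Wang--Wang \cite{LWW} for a rarefaction with
vacuum, and Ma \cite{M} and Vasseur--Wang \cite{VW} for a single strong contact
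discontinuity. Recently Faile, Lacroix-Violet and Vasseur \cite{FLV} treated
waves of constant velocity and pressure in three dimensions, for different
constitutive laws and with the coefficients vanishing one after another. For the
data \eqref{data} themselves, the limit was proved by Jiang--Ni--Sun \cite{JNS}
for a weak rarefaction. Huang--Jiang--Wang \cite{HJW} proved it for two
rarefactions and a contact discontinuity with $|W_+-W_-|$ small. Theirs is the
theorem improved here.

By scaling, the limit for \eqref{data} is a question of large-time behavior, and
a strong wave necessarily comes with a large perturbation.
Nishihara--Yang--Zhao \cite{NYZ} showed that strong rarefactions are stable if
the perturbation is small or $\gamma$ is close to $1$. Weak composite waves are
stable by Huang--Li--Matsumura \cite{HLM} and Kang--Vasseur--Wang \cite{KVW}.
Huang--Wang \cite{HW} allowed large perturbations of the shock-free pattern, with
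a bound on the wave strength that depends on the perturbation. Such a bound is
still required in the recent papers \cite{LL,WZ}.

We use the relative entropy method of Dafermos \cite{D} and DiPerna \cite{Di}.
The difficulty is that its error terms contain $1/v$, while the classical lower
bound for $v$ is exponentially small in the relative entropy. The main new
ingredient, Lemma \ref{cold}, bounds the integral of $1/v$ over the cold part of
the gas by a polynomial in the entropy with an arbitrarily small coefficient.
This allows the estimate to close for waves of any size.

Throughout, the Prandtl number is arbitrary but fixed:
\begin{equation}\label{nu}
\kappa=\nu\ve,\qquad \nu>0.
\end{equation}
For $\ve=\kappa=0$, \eqref{NS} is the Euler system, with characteristic speeds
$\lambda_2=0$ and $\lambda_3=-\lambda_1=\sqrt{\gamma p/v}$. Two kinds of waves
will occur.
\begin{itemize}
\item A contact discontinuity joins two states with the same $u$ and $p$.
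\item A rarefaction wave joins $W_-$ to a state in $R_1(W_-)$, or a state in
$R_3(W_+)$ to $W_+$. These curves are given by $s=s_\mp$, $v\ge v_\mp$ and
$u=u_\mp-\int_{v_\mp}^v\lambda_i\,dv$, for $i=1,3$ respectively.
\end{itemize}
Let $\bar W=(\bar V,\bar U,\bar\Theta)$ be the Riemann solution. If it contains
no shock, there are two possibilities. In the \emph{non-vacuum case} there are
states $W_*\in R_1(W_-)$ and $W^*\in R_3(W_+)$ with a common velocity $u_m$ and a
common pressure $p_m>0$. Then $\bar W$ consists of two fans and a contact
discontinuity at $x=0$, of strength
\[
\delta=|\theta^*-\theta_*|.
\]
Any of the three waves may be trivial. In the \emph{vacuum case},
$u_+-u_-\ge\frac{2\sqrt{\gamma R}}{\gamma-1}(\sqrt{\theta_-}+\sqrt{\theta_+})$,
and both fans extend to $x=0$, where the pressure vanishes.

With $\Phi(y)=y-1-\ln y$, the relative entropy is
\[
\eta(W|\bar W)=\tfrac12(u-\bar U)^2+R\bar\Theta\,\Phi(v/\bar V)
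+c_v\bar\Theta\,\Phi(\theta/\bar\Theta).
\]
For $\bar W$ in a compact set it dominates $c\min\{|W-\bar W|^2,|W-\bar W|\}$.
The first theorem has no smallness assumption.

\begin{theorem}\label{th1}
Suppose that $\bar W$ contains no shock. For every $\ve>0$, the problem
\eqref{NS}--\eqref{nu} has a unique global solution $W^\ve$ in the class of
Section 3.1. The following statements hold with $C,c>0$ independent of $\ve$
and of time.
\begin{itemize}
\item[(i)] In the non-vacuum case,
\begin{equation}\label{rate}
\int_\RR\eta(W^\ve|\bar W)(t,x)\,dx\le C(\ve+\sqrt{\ve t}),\qquad t\ge0.
\end{equation}
If $\delta>0$, the rate is sharp: for $T\ge C\ve$, the supremum of the left side
over $t\le T$ is at least $c\sqrt{\ve T}$.
\item[(ii)] In the non-vacuum case, $u^\ve$ and $\theta^\ve$ are continuous for
$t>0$, and the jump of $v^\ve$ at $x=0$ satisfies $|[v^\ve](t)|\le Ce^{-ct/\ve}$.
\item[(iii)] In the vacuum case,
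$\int_{|x|\ge h}\eta(W^\ve|\bar W)(t,x)\,dx\to0$ as $\ve\to0$, for all $t,h>0$.
\end{itemize}
\end{theorem}

For uniform convergence, only the contact has to be weak. Let $W^a$ be the
profile of Section 2.3, in which the contact discontinuity is replaced by the
viscous contact wave.

\begin{theorem}\label{th2}
For every compact set $\mathcal K\subset\{v,\theta>0\}$ there is
$\delta_0=\delta_0(\mathcal K,R,\gamma,\nu)>0$ with the following property. In
the non-vacuum case, if $W_\pm,W_*,W^*\in\mathcal K$ and $\delta\le\delta_0$,
then for every $h>0$
\[
\sup_{t\ge0}\big\|W^\ve(t)-W^a(\tfrac t\ve,\tfrac\cdot\ve)\big\|_{L^2}
\le C\sqrt\ve,\qquad
\lim_{\ve\to0}\ \sup_{t\ge h}
\big\|W^\ve(t)-W^a(\tfrac t\ve,\tfrac\cdot\ve)\big\|_{L^\infty}=0.
\]
In particular, for each $0\le a<\frac12$, $W^\ve\to\bar W$ uniformly on
$\Sigma_h=\{t\ge h,\ |x|\ge h\ve^a\sqrt{\ve+t}\}$.
\end{theorem}

Theorem \ref{th2} is a consequence of a global stability theorem.

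\begin{theorem}\label{th3}
Let $\ve=1$ and let $W_\pm$ be as in Theorem \ref{th2}, with the same
$\delta_0$. For all initial data $W_0$ such that
\begin{equation}\label{H}
v_0,\ 1/v_0,\ u_0,\ \theta_0,\ 1/\theta_0\in L^\infty(\RR),\qquad
W_0-W_\pm\in L^2(\RR^\pm),
\end{equation}
the solution of \eqref{NS} satisfies $\sup_t\|W-W^a\|_{L^2}<\infty$ and
$\lim_{t\to\infty}\|W-W^a\|_{L^\infty}=0$.
\end{theorem}

\begin{remark}
The threshold $\delta_0$ does not depend on $W_0$. If $s_-=s_+$, then
$\delta=0$. Thus rarefaction waves of any strength, away from vacuum, are stable
under perturbations of any size, for every $\gamma>1$.
\end{remark}

\begin{remark}
For a strong contact we obtain the sharp estimate \eqref{rate}, but we do not
prove uniform convergence. Shocks are not treated. In \cite{HJW} the ratio
$\kappa/\ve$ may vary in a compact subset of $(0,\infty)$. Theorem \ref{th1}
holds in that generality with the same proof. We fix $\nu$ because the limit in
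Theorem \ref{th3} comes without a rate.
\end{remark}

\noindent{\bf Notations.} We write $\|\cdot\|$ and $\|\cdot\|_\infty$ for the
norms of $L^2(\RR)$ and $L^\infty(\RR)$. Constants $C,c$ depend only on
$R,\gamma,\nu$ and a compact set containing $W_\pm,W_*,W^*$. Constants $C_0$ may
also depend on the norms in \eqref{H}. We fix a smooth even function $\omega$
with $\int\omega=1$, positive on $(-1,1)$ and zero elsewhere. On a \emph{window}
$B=(x_0-L,x_0+L)$ with $L\ge1$ we use the averages
\[
\{f\}=\frac1L\int_Bf\,dx,\qquad \av f=\int\omega_Bf\,dx,\qquad
\omega_B(x)=\frac1L\,\omega\Big(\frac{x-x_0}L\Big).
\]
For $y>0$, and $b$ in a compact subset of $(0,\infty)$, we use without comment
\[
|y-1|+|\ln y|\le C\big(\sqrt{\Phi(y)}+\Phi(y)\big),\qquad
\Phi(by)\le C\big(\Phi(y)+\ln^2b\big).
\]
In particular $\eta(W|W')\le C\eta(W|W'')+C|W'-W''|^2$ for $W',W''$ in a compact
set.

\section{Approximate profiles}
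We pass to the variables $(t/\ve,x/\ve)$ and call them $(t,x)$ again. This leaves
\eqref{data} and $\bar W$ unchanged and makes $\ve=1$. Put
\[
\sigma=\frac{u_x}v-p,\quad q=\frac{\nu\theta_x}v,\quad \ell=\ln\theta,\quad
F=\frac{\nu\ell_x}v,\quad \Pi=\frac{u_x^2}{v\theta}+\frac{\nu\ell_x^2}v.
\]
The system and its entropy balance become
\begin{equation}\label{NS1}
v_t=u_x,\qquad u_t=\sigma_x,\qquad c_v\theta_t=\sigma u_x+q_x,\qquad
s_t=F_x+\Pi.
\end{equation}
For a profile $(V,U,\Theta)$ we write $P$ and $S$ for its pressure and entropy,
and we define the residuals
\[
r_0=V_t-U_x,\qquad r_1=U_t+P_x,\qquad r_2=\Theta S_t-\nu(\Theta_x/V)_x.
\]

\subsection{Viscous contact wave}
The equation $Rc_p\Theta_t=\nu p_m(\ln\Theta)_{xx}$ has a monotone solution
$\Theta=\hat\Theta(x/\sqrt t)$ with limits $\theta_*$ at $-\infty$ and $\theta^*$
at $+\infty$; see \cite{HMX}. Its ordinary differential equation gives
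\[
(\ln\hat\Theta)'(\xi)=(\ln\hat\Theta)'(0)
\exp\Big(-\frac{Rc_p}{2\nu p_m}\int_0^\xi y\,\hat\Theta(y)\,dy\Big).
\]
Hence each derivative of $\hat\Theta$ is $O(\delta e^{-c\xi^2})$, and so is the
distance of $\hat\Theta$ from its limit on each half-line. As in
\cite{HMX,HLM}, the viscous contact wave is
\[
W^{CD}=\Big(\frac{R\Theta}{p_m},\ u_m+\frac\nu{c_p}(\ln\Theta)_x,\ \Theta\Big).
\]
It satisfies $P=p_m$, $r_0=r_2=0$ and $|r_1|\le C\delta t^{-3/2}\chi$, where
from now on
\[
\chi=e^{-|x|/\sqrt t}.
\]

\subsection{Approximate rarefaction waves}
Parametrize the $i$-rarefaction curve by $w=\lambda_i$. Along it, $U'=-wV'>0$
and $P'=wU'$. The fan corresponds to $w=w^r(x/t)$, where $w^r(\xi)$ equals $\xi$
between the two edge speeds and is constant on either side. We define $W^{R_i}$
by using instead
\[
w^R(t,x)=\int w^r\Big(\frac{x-y\sqrt t}t\Big)\omega(y)\,dy,\qquad t\ge1.
\]
Then $0\le w^R_x\le1/t$. Moreover $w^R=w^r(x/t)$ outside two strips of width
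$2\sqrt t$ around the edges. In these strips $w^R-x/t=O(t^{-1/2})$, and
differentiation gives
\[
|w^R_t+w^Rw^R_x|+|w^R_{xx}|+|w^R_{xt}|\le Ct^{-3/2}.
\]
For $W^{R_i}$ the entropy is constant, $U_x\ge0$, and
$(r_0,r_1)=(V',U')(w^R_t+w^Rw^R_x)$.

\subsection{Superposition of the waves}
Let $2\bar c=\min\{|\lambda_1(W_*)|,\lambda_3(W^*)\}$. We need two profiles.

\emph{The fine profile $W^a$.} Take $\varphi\in C_c^\infty(-\bar c,\bar c)$ with
$0\le\varphi\le1$ and $\varphi=1$ on $[-\bar c/2,\bar c/2]$. Fix a large
constant $t_0$. For $t\ge t_0$ set
\[
W^a=\begin{cases}
W^{R_1},&x\le-\bar ct,\\
\bar W+\varphi(x/t)(W^{CD}-\bar W),&|x|\le\bar ct,\\
W^{R_3},&x\ge\bar ct,
\end{cases}
\]
and for $t\le t_0$ set $W^a(t)=W^a(t_0)$. The cutoff creates only exponentially
small errors. Let $\varrho=|r_0|+|r_1|+|r_2|+|U_{xt}|+U_x^2$. For $t\ge t_0$ all
derivatives of $W^a$ are supported in $|x|\le Ct$, and the preceding formulas give
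\begin{gather}
\|\varrho\|\le Ct^{-5/4},\qquad \varrho\le Ct^{-3/2},\qquad
|W^a_t|+|U_x|\le Ct^{-1},\label{p1}\\
\Theta_x^2+\max\{0,-V_t,P_t\}\le C\delta t^{-1}\chi+Ct^{-3/2},\label{p2}\\
|W^a-\bar W|\le C\delta\chi+Ct^{-1/2},\qquad
\|W^a-\bar W\|^2\le C\sqrt t.\label{p3}
\end{gather}
By \eqref{p3} and scaling, Theorem \ref{th3} implies Theorem \ref{th2}.

\emph{The coarse profile $W^L$, $L\ge1$.} In the vacuum case, choose a small
$p_m>0$ and let $W_*,W^*$ be the states of pressure $p_m$ on the two rarefaction
curves. In both cases put $\beta=u^*-u_*$. Thus $\beta=0$ without vacuum, and
$0\le\beta\le u_+-u_-$ with vacuum. For $|x|\ge\bar cL$, let $W^L(t,x)$ be given
by the exact fans from $W_-$ to $W_*$ and from $W^*$ to $W_+$, evaluated at time
$t+L$. For $|x|\le\bar cL$, let $P=p_m$ and interpolate $U$ and $\Theta$
linearly in $x$. This Lipschitz profile satisfies
\begin{equation}\label{coarse}
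\begin{gathered}
S_t=r_1=0,\qquad V_t\ge0,\qquad P_t\le0,\qquad
r_0=-\frac{\beta}{2\bar cL}\mathbf 1_{|x|<\bar cL},\\
|W^L_t|+|W^L_x|\le C/L,\qquad \|W^L_t\|^2+\|W^L_x\|^2\le C/L.
\end{gathered}
\end{equation}
Also $\int\eta(W_0|W^L(0))\,dx\le CL+C_0$. In the non-vacuum case,
$\|W^L-\bar W\|^2\le CL$ for all $t$.

\section{Proof of the main results}
\subsection{Reformulation of the problem}
We consider \eqref{NS1} with data satisfying \eqref{H} and with shock-free end
states. A \emph{solution} on $[0,T]$ is required to satisfy, for all
$t_1\in(0,T)$,
\begin{gather*}
v,\,1/v,\,u,\,1/\theta\in L^\infty((0,T)\times\RR),\qquad
W-W_0\in C([0,T];L^2),\\
u_x,\theta_x\in L^2(0,T;L^2)\cap L^\infty(t_1,T;L^2),\qquad
u_t,\theta_t\in L^2(t_1,T;L^2).
\end{gather*}
Then $u$ and $\theta$ are continuous for $t>0$, and
$\sigma_x,q_x\in L^2(t_1,T;L^2)$. This justifies the identities below on
$[t_1,T]$, and one then lets $t_1\to0$. None of the estimates uses $v_x$, so
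jumps of $v$ need no separate treatment.

\begin{proposition}[Global existence]\label{exist}
There is exactly one solution on $[0,\infty)$.
\end{proposition}

Relative to either profile, we write $\eta$ for the relative entropy, and
\begin{gather*}
E=\int\eta\,dx,\qquad (\phi,\psi,\zeta)=(v-V,u-U,\theta-\Theta),\qquad
z=\ln(\theta/\Theta),\\
\Phi_v=\Phi(v/V),\qquad\Phi_p=\Phi(p/P),\qquad\Phi_\theta=\Phi(\theta/\Theta),
\qquad \pi(t)=\int\Pi\,dx.
\end{gather*}

\begin{proposition}[A priori estimate for arbitrary strength]\label{prA}
For each $K\ge1$ there are constants $C_K$ and $C_{0,K}$, only the second
depending on the data, with the following property. If
$L\ge C_K\sqrt T+C_{0,K}$ and $\beta T\le KL$, then relative to $W^L$
\begin{equation}\label{estA}
E(t)+\frac12\int_0^t\!\!\int\Theta\,\Pi\le E(0)+p_m\beta t+L,
\qquad 0\le t\le T.
\end{equation}
\end{proposition}

In the non-vacuum case $\beta=0$, and it follows that
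\begin{equation}\label{sqrt}
\sup_{t\le T}\int\eta(W|\bar W)\,dx+\int_0^T\pi\,dt\le C\sqrt T+C_0.
\end{equation}

\begin{proposition}[A priori estimate for a weak contact]\label{prB}
There is $\delta_0>0$, independent of $W_0$, such that for $\delta\le\delta_0$,
relative to $W^a$,
\[
\sup_{t\ge0}E(t)\le C_0,\qquad\lim_{t\to\infty}\int_t^{t+1}\pi\,d\tau=0.
\]
\end{proposition}

We also use the representation of $v$ due to Kazhikhov--Shelukhin \cite{KS},
localized as in Jiang \cite{J}. Since $v_t=\sigma v+R\theta$,
\begin{equation}\label{rep}
v(t,x)=v(t_1,x)e^{\int_{t_1}^t\sigma}
+R\int_{t_1}^t\theta(\tau,x)e^{\int_\tau^t\sigma}d\tau.
\end{equation}
The function $\mathsf k(x)=\int_{-\infty}^x\omega_B-\mathbf 1_{x>x_0}$ is
supported in the closed window. Testing $u_t=\sigma_x$ with it gives
\begin{equation}\label{sig}
\sigma(t,x_0)=\Lambda'(t)-\av p,\qquad
\Lambda=\int\mathsf k\,u\,dx+\av{\ln v}.
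\end{equation}
If $\{\eta\}\le1$, then $|\Lambda|\le CL$, and $\av p\ge e^{\av{\ln p}}\ge c$ by
Jensen's inequality.

\begin{proof}[Proof of Theorem \ref{th1}, assuming Propositions \ref{exist} and
\ref{prA}]
(i) Estimate \eqref{rate} is \eqref{sqrt} rescaled. For the lower bound let
$\delta>0$, let the constants depend on $\delta$, and put
$\bar E=\int\eta(W|\bar W)dx$. For large $t$ we have $\bar E\le C\sqrt t$. So
there are points $x_-<0<x_+$ with $|x_\pm|\le C(1+\bar E)$ at which $\theta$ is
within $\delta/3$ of $\theta_*$ and $\theta^*$ respectively. Then
\[
c\le\Big(\int_{x_-}^{x_+}|\ell_x|\,dx\Big)^2
\le C\pi(t)\int_{x_-}^{x_+}v\,dx\le C(1+\bar E)\,\pi(t).
\]
Integrating over $[T/2,T]$ and using \eqref{sqrt} gives
$1+\sup_{t\le T}\bar E\ge c\sqrt T$.

(ii) By \eqref{rep}, $[v](t)=[v](0)\exp\int_0^t\sigma(\tau,0)d\tau$. By
\eqref{sqrt}, we may use \eqref{sig} on $[0,t]$ with $L=C(1+\sqrt t)$. The
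exponent is therefore at most $C(1+\sqrt t)-ct$.

(iii) Fix $h>0$, and take $p_m$ so small that the fans of $W^L$ cover all speeds
of modulus at least $h/2$ in the fans of $\bar W$. Apply \eqref{estA} with
$L=\varkappa T$, where $0<\varkappa<1$ and $T$ is large. For $|x|\ge hT$ we have
$W^L(T,x)=\bar W(T+L,x)$, and these states lie in a compact set independent of
$p_m$. Hence
\[
\limsup_{T\to\infty}\frac1T\int_{|x|\ge hT}\eta(W|\bar W)(T,x)\,dx
\le C(h)\big(C(p_m)\varkappa+p_m(u_+-u_-)\big).
\]
Let $\varkappa\to0$, then $p_m\to0$, and rescale.
\end{proof}

\subsection{Energy estimates}
Write $\eta=\frac12\psi^2+c_v\theta+Pv-c_p\Theta-\Theta(s-S)$. By \eqref{NS1},
\begin{align*}
\eta_t+\Theta\Pi={}&\big(\psi(\sigma+P)+q-\Theta F\big)_x
+(\sigma+P)U_x+\Theta_xF\\
&+P_t\phi-\Theta_t(s-S)-\psi r_1.
\end{align*}
Now use $s-S=c_v\ln(p/P)+c_p\ln(v/V)$, together with
$c_v\Theta_t=\Theta S_t-PV_t$ and $c_p\Theta_t=\Theta S_t+VP_t$. This yields
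\begin{equation}\label{RE}
\begin{aligned}
E'+\int\Theta\Pi=\int\Big(&\frac{u_xU_x}v+\Theta_xF-PV_t\Phi_p+VP_t\Phi_v\\
&-\Theta S_tz+(p-P)r_0-\psi r_1\Big)dx.
\end{aligned}
\end{equation}
The first two terms on the right lead to $U_x^2p$ and $\Theta_x^2/v$. Neither $p$
nor $1/v$ is controlled by $\eta$. The next two lemmas estimate them.

Fix $c_1\in(0,1]$ so small that $\{\eta\}\le c_1$ implies
$|\av\phi|\le\frac12\inf V$. On such a window put $\tilde V=V+\av\phi$ and
$\tilde\Theta=P\tilde V/R$.

\begin{lemma}\label{press}
Take either profile and a time interval $I=[t_1,t_2]$. If $\{\eta\}\le c_1$ on
$I$, then
\begin{equation}\label{loc}
\int_I\av{\Phi(v/\tilde V)+\Phi_p}\,dt\le
C\int_I\Big(\{\psi^2\}+\av{\Phi(\theta/\tilde\Theta)}+\mathcal R\Big)dt
+CL\sum_{i=1}^2\{\eta\}(t_i),
\end{equation}
where $L$ is the half-length of the window and
\[
\mathcal R=\{V_t^2+L^2r_0^2+L^2r_1^2\}^{1/2}\{\eta\}^{1/2}
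+(\|V_t\|_\infty+L^{-1})\{\eta\}.
\]
If $E\le M$ on $I$, with $M\ge1$, then
\begin{equation}\label{glob}
\int_I\!\int\Phi_p\le CM(|I|+M)+CM^2\int_I(\|r_0\|^2+\|r_1\|^2)\,dt.
\end{equation}
\end{lemma}

\begin{proof}
As is usual for pressure estimates \cite{Li}, we test the momentum equation with
a primitive. Let $G=\int_{-\infty}^x\omega_B(v-\tilde V)$. It vanishes outside
$B$. Since $\phi_t=\psi_x-r_0$,
\[
|G|\le C\{\eta\}^{1/2},\qquad
|G_t|\le CL^{-1}(|\psi|+\{|\psi|\})+C\{|r_0|\}.
\]
From $\psi_t=(\sigma+P)_x-r_1$ we get
\[
\av{(P-p)(v-\tilde V)}+\Big\langle\frac{u_x}v(v-\tilde V)\Big\rangle
=-\frac d{dt}\int\psi G+\int(\psi G_t-r_1G).
\]
On the left we use the exact identities
\begin{align*}
(P-p)(v-\tilde V)&=R\tilde\Theta\big(\Phi(v/\tilde V)+\Phi_p
-\Phi(\theta/\tilde\Theta)\big),\\
\frac{u_x}v(v-\tilde V)&=\big(\tilde V\Phi(v/\tilde V)\big)_t
+\tilde V_t\ln(v/\tilde V).
\end{align*}
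Here $|\tilde V_t|\le|V_t|+C\{|r_0|\}+CL^{-1}\{\eta\}^{1/2}$ and
$|\ln(v/\tilde V)|\le C(\sqrt\eta+\eta+\{\eta\}^{1/2})$. So the last term has
average $O(\mathcal R)$, and integration over $I$ gives \eqref{loc}.

For \eqref{glob}, use windows of half-length $M/c_1$, note that
$\av{\Phi(\theta/\tilde\Theta)}\le C\{\eta\}$, and integrate \eqref{loc} over
$x_0\in\RR$. Both profiles satisfy $\|V_t\|+\|V_t\|_\infty\le C$.
\end{proof}

For $W^a$, the last term in \eqref{glob} is at most $CM^2$, by \eqref{p1}.

Let $\mu_0=\frac12\min\{\theta_*,\theta^*\}$ and $\mu_j=\mu_0e^{-j}$. Both
profiles have $\Theta\ge2\mu_0$. Therefore
\begin{equation}\label{coldset}
1+\ln(\mu_0/\theta)\le C\eta,\qquad p\le C(\eta+\Phi_p)
\qquad\text{where }\theta<\mu_0.
\end{equation}

\begin{lemma}\label{cold}
Let $1\le M\le Q\le A$, and suppose that
\[
\sup_{t\le T}\int_{\theta<\mu_0}\Big(1+\ln\frac{\mu_0}\theta\Big)dx\le M,\qquad
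\int_0^T\!\!\int_{\theta<\mu_0}\Pi\le Q,\qquad
\int_0^T\!\!\int_{\theta<\mu_0}p\le A.
\]
Then for every integer $k\ge1$, with constants independent of $k$ and $T$,
\begin{equation}\label{X}
\int_0^T\!\!\int_{\theta<\mu_k}\frac1v\le\frac Ck\big(Q^2M+M\sqrt{QA}\big)+C_0.
\end{equation}
Moreover $1/\theta\le C(Q^2M+M\sqrt{QA})+C_0$ on $(0,T]\times\RR$.
\end{lemma}

\begin{proof}
Put $H=v\sigma^2/\theta+\nu\ell_x^2/v$. Then
\begin{equation}\label{ell}
c_v\ell_t=F_x+F\ell_x+\frac{\sigma u_x}\theta=F_x+H+R\sigma.
\end{equation}
Since $\sigma+p=u_x/v$ and $vp^2/\theta=Rp$, we also have $H\le2\Pi+2Rp$ and
$Rp\le2H+2\Pi$. For $0<\mu\le\mu_0$ define
\[
m(\mu)=\sup_{t\le T}\operatorname{meas}\{x:\theta<\mu\},\qquad
Y(\mu)=m(\mu)+\int_0^T\!\!\int_{\theta<\mu}H.
\]
The hypotheses give $m(\mu_j)\le M/(1+j)$ and $Y(\mu_0)\le CA$.

\emph{Step 1. An interaction estimate.} Let $0<h\le1$. Let $g=g(\ell)$ be smooth
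and nonincreasing, with $g=1$ for $\theta\le\mu e^{-h/2}$, $g=0$ for
$\theta\ge\mu$, and $|g'|+|g''|\le Ch^{-2}$. Set
$\mathsf e=\exp(iu/\sqrt\mu)$ and $f=g\mathsf e$. For $t>0$, $f$ has compact
support in $x$. By \eqref{ell} and $u_t=\sigma_x$, we have
$f_t=J_x+\mathcal S$, where
\[
J=\frac{i\sigma f}{\sqrt\mu}+\frac{g'\mathsf eF}{c_v},\qquad
\mathcal S=\frac{g'\mathsf e}{c_v}\Big(F\ell_x+\frac{\sigma u_x}\theta\Big)
-\frac{F(g'\mathsf e)_x}{c_v}-\frac{i\sigma f_x}{\sqrt\mu}.
\]
The source $\mathcal S$ vanishes where $\theta\ge\mu$. Where $\theta<\mu$,
\[
|\mathcal S|\le Ch^{-2}\Big(|F|+\frac{|\sigma|}{\sqrt\theta}\Big)
\Big(|\ell_x|+\frac{|u_x|}{\sqrt\theta}\Big)\le Ch^{-2}\sqrt{H\,\Pi}.
\]
Consider the following functional, which is of the type introduced by Bony and
Varadhan (see \cite{T}):
\[
\mathcal I(t)=\operatorname{Im}\iint_{x'<x}\overline{f(t,x)}\,f(t,x')\,dx'dx,
\qquad|\mathcal I|\le m(\mu)^2.
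\]
Since $\bar fg'\mathsf eF$ is real,
\[
\mathcal I'=2\operatorname{Im}\int\bar fJ+O(\|f\|_{L^1}\|\mathcal S\|_{L^1})
=\frac2{\sqrt\mu}\int g^2\sigma+O\big(m(\mu)\|\mathcal S\|_{L^1}\big).
\]
Integrate in time, and use the Cauchy--Schwarz inequality and
$m(\mu)\le\sqrt{QY(\mu)}$. For all $t\le T$ this gives
\begin{equation}\label{inter}
\Big|\int_0^t\!\!\int g^2\sigma\Big|\le Ch^{-2}m(\mu)\sqrt{\mu QY(\mu)}.
\end{equation}

\emph{Step 2. A recursion.} Let $\Gamma(\ell)=\int_\ell^\infty g^2$. Multiply
\eqref{ell} by $-g^2$. Since $(g^2)'F\ell_x\le0$,
\[
c_v\frac d{dt}\int\Gamma(\ell)+\int g^2H\le-R\int g^2\sigma.
\]
Where $\theta<\mu e^{-h}$ we have $g=1$ and $\Gamma\ge h/2$. So \eqref{inter}
yields
\begin{equation}\label{rec}
Y(\mu e^{-h})\le Ch^{-3}\Big(m(\mu)\sqrt{\mu QY(\mu)}
+C_0\mathbf 1_{\mu>\inf\theta_0}\Big).
\end{equation}
Take $h=1$, and put $y_j=Y(\mu_j)/\mu_j$ and $A_1=M\sqrt{QA}+C_0$. Then
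$y_1\le CA_1$. For $j\ge1$,
\[
y_{j+1}\le\frac{CM}j\sqrt{Qy_j}+C_0e^{-2j}
\le e^{-3}y_j+\frac{CQM^2}{j^2}+C_0e^{-2j}.
\]
It follows that
\begin{equation}\label{yj}
y_j\le C\big(QM^2j^{-2}+A_1e^{-2j}\big),\qquad j\ge1.
\end{equation}

\emph{Step 3. The recursion stops.} Let $\mu\le\min\{\mu_0,\inf\theta_0\}$. We
apply De Giorgi's iteration to $Y_n=Y(\mu\exp(2^{-n}-1))$. By \eqref{rec},
$Y_{n+1}\le C8^n\sqrt{\mu Q}\,Y_n^{3/2}$. If $\mu QY(\mu)\le c$, induction gives
$Y_n\le64^{-n}Y_0$, and hence $Y(\mu/e)=0$.

If $Y(\mu_1)=0$, the lemma is trivial. Otherwise let $j_*$ be the largest index
with $Y(\mu_{j_*})>0$. It is finite because $1/\theta$ is bounded. Either
$j_*\le C_0$, or the preceding argument applies at $\mu=\mu_{j_*-1}$ and shows
that $e^{2j_*}\le CQy_{j_*-1}$. In both cases \eqref{yj} implies
$j_*e^{j_*}\le C\big(QM+(QA_1)^{1/3}\big)+C_0$. By Young's inequality,
\begin{equation}\label{last}
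Qj_*e^{j_*}\le C(Q^2M+A_1)+C_0.
\end{equation}
This proves the bound for $1/\theta$. Finally, $1/v=p/(R\theta)$ and
$Rp\le2H+2\Pi$, so
\[
\int_0^T\!\!\int_{\theta<\mu_k}\frac1v\le C\sum_{k\le j\le j_*}(y_j+Qe^j).
\]
Now \eqref{X} follows from \eqref{yj} and \eqref{last}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prA}]
Constants may depend on $K$ in this proof. By \eqref{RE}, \eqref{coarse} and
Young's inequality,
\[
E'+\frac12\int\Theta\Pi\le p_m\beta+C\int\Big(U_x^2p+\frac{\Theta_x^2}v\Big).
\]
Let $L\ge e^k\sqrt T$ and $L\ge C_0$, with $k$ to be chosen. Suppose that on
$[0,t]$ estimate \eqref{estA} holds with $2L$ in place of its last term. Then
$E+\int\pi\le CL$ on this interval. By \eqref{glob} and $\|r_0\|^2\le C/L$,
\[
\int_0^t\!\!\int\Phi_p\le CL(T+L)\le CL^3.
\]
In view of \eqref{coldset}, Lemma \ref{cold} applies with $M=Q=CL$ and $A=CL^3$.
Where $\theta\ge\mu_k$ we have $1/v\le Ce^k(1+\Phi_p)$. Therefore
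\begin{align*}
C\int_0^t\!\!\int\Big(U_x^2p+\frac{\Theta_x^2}v\Big)
&\le Ce^k\Big(\frac TL+\frac1{L^2}\int_0^t\!\!\int\Phi_p\Big)
+\frac C{L^2}\int_0^t\!\!\int_{\theta<\mu_k}\frac1v\\
&\le C\Big(e^{-k}+\frac1k\Big)L+Ce^k+C_0.
\end{align*}
Choose $k$, independently of the data, so that the first term is at most $L/2$.
For $L\ge2(Ce^k+C_0)$ we recover \eqref{estA} on $[0,t]$. A continuity argument
finishes the proof.
\end{proof}

\subsection{Estimates around the viscous contact wave}
We now prove Proposition \ref{prB}, so the profile is $W^a$. Define
\begin{gather*}
\mathcal D=\frac\Theta{v\theta}\Big(u_x-\frac\theta\Theta U_x\Big)^2
+\frac{\nu\Theta z_x^2}v,\qquad \eta^*=\eta+\Phi_p+\frac{\phi^2}v,\\
D=\int\mathcal D\,dx,\qquad E^*=\int\eta^*dx,\qquad
Z(T)=1+\sup_{t\le T}E+\int_{t_0}^TD\,dt.
\end{gather*}
We have $p+1/v\le C(1+\eta^*)$, and
\begin{equation}\label{pt}
\eta^*\le C(\eta+\Phi_p)+\frac Cv\mathbf 1_{\theta<\mu_1},\qquad
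\Pi\le C\mathcal D+C(U_x^2+\Theta_x^2)(1+\eta^*).
\end{equation}
In \eqref{RE}, substitute $\Theta S_t=r_2+\nu(\Theta_x/V)_x$ and integrate by
parts. Then complete the square in $u_x$ and use
$u_x/v=(\ln\frac vV)_t+(U_x+r_0)/V$. For $t\ge t_0$ the result is
\begin{align*}
\frac d{dt}\Big(E+\int U_x\ln\frac vV\Big)+D
={}&\int\Big(\frac{\nu\Theta_xz_x\phi}{vV}-PV_t\Phi_p+VP_t\Phi_v\Big)\\
&+\int\big((p-P)r_0-\psi r_1-zr_2\big)\\
&+\int\Big(U_{xt}\ln\frac vV+\frac{U_x^2(p-P)}{PV}-\frac{U_xr_0}V\Big).
\end{align*}
By \eqref{p1} and \eqref{p2},
\begin{equation}\label{F}
\frac d{dt}\Big(E+\int U_x\ln\frac vV\Big)+\frac D2
\le Ct^{-5/4}(1+E^*)+\frac{C\delta}t\int\chi\eta^*dx.
\end{equation}
We take $t_0$ so large that $|\int U_x\ln\frac vV|\le1+E/2$. Below, $T_0$ is a
large time depending on the data, $T_n=2^nT_0$, and $\alpha=1/20$.

\begin{lemma}\label{first}
If $\delta$ is small, independently of $W_0$, then for $T\ge T_0$
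\[
Z(T)\le C_0T^\alpha,\qquad\int_0^TE^*dt\le C_0T^{1+\alpha},\qquad
\int_0^T\!\!\int_{\theta<\mu_1}\frac1v\le C_0T^{1/2+2\alpha}.
\]
\end{lemma}

\begin{proof}
Let $M=C(1+\sup_{t\le T}E)$. For $T\ge T_0$, \eqref{sqrt} and \eqref{p3} give
$M+\int_0^T\pi\le C\sqrt T$, with $C$ independent of the data. By \eqref{glob},
$\int_0^T\!\int\Phi_p\le CTM$. Apply Lemma \ref{cold} with $k=1$, $Q=C\sqrt T$
and $A=CTM$. Together with \eqref{pt} it gives
\[
\int_0^TE^*dt\le CTZ(T).
\]
Integrating \eqref{F} over dyadic intervals, we find
\[
Z(T_n)\le C_0+C(\delta+T_0^{-1/4})\sum_{j=1}^nZ(T_j).
\]
If $C(\delta+T_0^{-1/4})\le1-2^{-\alpha}$, then $Z(T_n)\le C_02^{n\alpha}$. This
proves the first two bounds. By \eqref{pt} and \eqref{coldset},
\[
\int_0^T\!\!\int_{\theta<\mu_0}\Pi\le C_0+C\int_{t_0}^T(D+E^*/t)\,dt
\le C_0T^\alpha.
\]
A second use of Lemma \ref{cold}, with $M=Q=C_0T^\alpha$ and
$A=C_0T^{1+\alpha}$, proves the third bound.
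\end{proof}

The next lemma takes the place of the heat kernel estimate of
Huang--Li--Matsumura \cite{HLM}. It requires neither pointwise bounds on the
solution nor an estimate of $v_x$.

\begin{lemma}\label{second}
If $\delta$ is small, independently of $W_0$, then for all $n$
\[
\int_{T_0}^{T_n}\frac1t\int\chi\eta^*\,dx\,dt\le CZ(T_n)+C_0.
\]
\end{lemma}

\begin{proof}
Let $I=[T,2T]$ with $T\ge T_0$, and let $L=\sqrt T$. Set
\[
N_I=\int_I\frac1t\int\chi(\eta+\Phi_p)\,dx\,dt,\qquad
\mathcal E_I=\int_ID\,dt+\delta N_I+C_0T^{-\alpha}.
\]
By \eqref{pt} and Lemma \ref{first}, it suffices to bound the sum of the $N_I$
over the dyadic intervals. On windows of half-length $L$ we have
$\{\eta\}\le C_0T^{\alpha-1/2}\le c_1$, and $\chi$ varies by a bounded factor.
For $|x|\le3LT^{2\alpha}$ the profile equals $W^{CD}$.

\emph{Step 1. Sound waves leave the layer.} Put
\begin{equation}\label{w}
w=\frac\phi V-\frac{s-S}{c_p}=\Phi_v-\frac1\gamma\ln\frac pP.
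\end{equation}
In the sense of distributions,
\begin{align*}
\psi_t-\gamma p_mw_x&=\Big(\frac{u_x}v-p_m\Phi_p-\gamma p_m\Phi_v\Big)_x-r_1,\\
w_t-\frac{\psi_x}{v^*}&=\Big(\frac1V-\frac1{v^*}\Big)\psi_x
-\frac{\phi V_t}{V^2}-\frac{F_x+\Pi-S_t}{c_p}.
\end{align*}
Let $\lambda=\lambda_3(W^*)$ and $a_\pm(t,x_0)=\av{\psi\mp\lambda v^*w}$. Then
$a_\pm^2\le C\{\eta\}$. If $x_0\ge0$, then $|V-v^*|+L|V_x|\le C\delta\chi$ on the
window. Also $L^{-1}(|u_x|/v+|F|)\le C\Pi+CT^{-1}(1+\eta^*)$. Hence
\begin{equation}\label{transp}
|(\partial_t\pm\lambda\partial_{x_0})a_\pm|
\le C\delta L^{-1}\{\chi|\psi|\}+C\{\Pi+L^{-1}\eta^*+T^{-1}\}.
\end{equation}
Since $\int a_\pm^2dx_0\le CE$, there is $x_1\in[LT^{2\alpha},2LT^{2\alpha}]$
with $\int_Ia_\pm^2(t,x_1)dt\le C_0LT^{-\alpha}$.

For $0\le x_0\le LT^\alpha$, integrate
$(\partial_t\pm\lambda\partial_{x_0})a_\pm^2$ over $I\times(x_0,x_1)$. The terms
at $t=T$ and $t=2T$ are at most $C_0T^\alpha$. The first term in \eqref{transp}
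contributes at most $C\delta LN_I$. By \eqref{sqrt} and Lemma \ref{first}, the
second contributes at most
$C_0T^{\alpha/2-1/4}\cdot LT^{2\alpha}\le C_0LT^{-\alpha}$. For $x_0\le0$ we argue
in the same way on the left, with $W_*$. Thus
\begin{equation}\label{means}
\int_I\big(\av\psi^2+\av w^2\big)dt\le CL\mathcal E_I,\qquad|x_0|\le LT^\alpha.
\end{equation}

\emph{Step 2. Reduction to $z(t,0)$.} Since $v\le C(1+\eta)$, the
Cauchy--Schwarz inequality gives
\begin{equation}\label{zosc}
|z(t,x)-z(t,x')|^2\le C(|x-x'|+L)D(t).
\end{equation}
Call $t$ \emph{good} if $\|z(t)\|_\infty\le1$. At any other time,
$\frac12\le\int_{|z|\ge1/2}|z_x|\le C\sqrt{DE}$. So the other times in $I$ have
measure at most $C_0T^{2\alpha}\le C_0LT^{-\alpha}$. At those times we use only
$\{\eta\}\le c_1$.

At good times $\osc_B\psi\le C\sqrt{LD}+C/L$. Moreover, by \eqref{w},
\[
z=\frac\phi V+(\gamma-1)\Phi_v-\gamma w,\qquad
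\ln\frac\theta{\tilde\Theta}=z-\ln\Big(1+\frac{\av\phi}V\Big).
\]
Average the first identity, and use \eqref{zosc} and $\osc_BV\le C\delta\chi$.
On $B$ this gives
\[
\Big|\ln\frac\theta{\tilde\Theta}\Big|
\le C\big(\sqrt{LD}+|\av w|+\{\eta\}+\delta\{\chi\eta\}^{1/2}\big).
\]
At good times the left side is at most $2$, so its square controls
$\Phi(\theta/\tilde\Theta)$. By \eqref{p1}, $\int_I\mathcal R$ and the endpoint
terms in \eqref{loc} are at most $C_0T^\alpha$. Therefore \eqref{means} and
\eqref{loc} imply
\begin{equation}\label{ac}
\int_I\av{\psi^2+\Phi(\theta/\tilde\Theta)+\Phi(v/\tilde V)+\Phi_p}\,dt
\le CL\mathcal E_I,\qquad|x_0|\le LT^\alpha.
\end{equation}
The quantity $\ln(\tilde V/V)=z-\ln(\theta/\tilde\Theta)$ is bounded, so
$\Phi_v\le C\big(\Phi(v/\tilde V)+\Phi(\theta/\tilde\Theta)+\Phi_\theta\big)$. At
good times, $\av{\Phi_\theta}\le Cz(t,0)^2+C(|x_0|+L)D$ by \eqref{zosc}. With
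\eqref{ac}, these inequalities bound $\int_I\av{\eta+\Phi_p}dt$. Multiply that
bound by $T^{-1}e^{-|x_0|/(2L)}$ and integrate over $|x_0|\le LT^\alpha$. The
region $|x|\ge LT^\alpha/2$ contributes at most $C_0T^\alpha e^{-cT^\alpha}$ to
$N_I$. We obtain
\begin{equation}\label{NI}
N_I\le C\mathcal E_I+\frac CL\int_Iz(t,0)^2dt.
\end{equation}

\emph{Step 3. The entropy mode.} In this step averages are taken over the window
$(-\sqrt t,\sqrt t)$, with weight $\Omega=t^{-1/2}\omega(x/\sqrt t)$. Let
\[
b(t)=\av{s-S},\qquad y(t)=\{|\ln(p/P)|\}.
\]
Both are bounded by $C\{\eta\}^{1/2}\le C$. Also
$y\le C(\{\Phi_p\}^{1/2}+\{\Phi_p\})$, so $y^2\le C\{\Phi_p\}$. Applying
\eqref{ac} to a bounded number of windows gives
$\int_Iy^2\le CL\mathcal E_I$. Since $s-S=c_pz-R\ln(p/P)$,
\begin{equation}\label{sosc}
\{|s-S-c_pz(t,0)|\}\le C(\sqrt{LD}+y).
\end{equation}
So \eqref{NI} becomes
\begin{equation}\label{Nb}
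N_I\le C\mathcal E_I+C\int_It^{-1/2}b^2dt.
\end{equation}

The contact wave satisfies $S_t=F^c_x+\Pi^c$, with $F^c=\nu\Theta_x/(\Theta V)$
and $\Pi^c=F^c\Theta_x/\Theta$. Hence
\[
b'=\int\big(\Omega_t(s-S)-\Omega_x(F-F^c)+\Omega(\Pi-\Pi^c)\big)dx.
\]
Since $\int\Omega_t=0$, the first term is estimated by \eqref{sosc}. For the
others, $\ell_x=z_x+\Theta_x/\Theta$ gives
\[
L^{-1}|F-F^c|+|\Pi-\Pi^c|
\le C\Big(\mathcal D+\frac p{T^2}+\frac{|z_x|}{Lv}+\frac{\delta|\phi|}{Tv}\Big).
\]
Here $|z_x|/v\le C(\sqrt{\mathcal D}+L\mathcal D+\eta^*/L)$ and
$|\phi|/v\le C(\sqrt\eta+\eta^*)$. Consequently
\[
|b'|\le\frac CT\Big(\sqrt{LD}+y+\delta\{\eta\}^{1/2}+\frac1T\Big)
+\frac CL\Big(D+\frac{E^*}T\Big).
\]
Insert this in the identity
$\frac12t^{-1/2}b^2=(\sqrt t\,b^2)'-2\sqrt t\,bb'$. For the first group of terms
use Young's inequality. For the second use $|b|\le C_0T^{\alpha/2-1/4}$ and
Lemma \ref{first}. This gives
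\[
\int_It^{-1/2}b^2dt\le4\sqrt t\,b^2\Big|_T^{2T}+C\mathcal E_I.
\]
Now sum over the dyadic intervals in $[T_0,T_n]$. The boundary terms telescope,
and $\sqrt t\,b^2\le CE$. By \eqref{Nb},
\[
\sum N_I\le CZ(T_n)+C\delta\sum N_I+C_0.
\]
For small $\delta$ the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prB}]
By \eqref{F} and the last two lemmas, $Z(T_n)\le C_0+C\delta Z(T_n)$. Thus $Z$ is
bounded if $\delta\le\delta_0$. Then $D$, $t^{-1}\int\chi\eta^*dx$ and
$t^{-3/2}E^*$ are integrable in time. By \eqref{pt}, \eqref{p1} and \eqref{p2},
$\pi(t)$ is bounded by an integrable function plus $Ct^{-1/2}$.
\end{proof}

\subsection{Pointwise bounds and completion of the proofs}
The remaining arguments are of classical type; compare \cite{KS,Ho,J}. Suppose
that $E\le K$ on $[0,T]$ for either profile, with $K\ge1$. Integrating
$(\sqrt\theta)_x$ over the set where $\theta>2\sup\Theta$ gives
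\begin{equation}\label{thmax}
\|\theta\|_\infty\le C+CK\pi(t)\|v\|_\infty.
\end{equation}
Use \eqref{rep} and \eqref{sig} on windows of half-length $K$. With constants
depending on $K$, we get
\begin{gather}
\|v(t)\|_\infty\le C_0+C\int_0^te^{-c(t-\tau)}\pi(\tau)\|v(\tau)\|_\infty d\tau,
\label{vup}\\
v(t,x_0)\ge c\,v_0(x_0)e^{-\int_0^t\av p}
+c\int_0^t\theta(\tau,x_0)e^{-\int_\tau^t\av p}d\tau.\label{vlow}
\end{gather}

\begin{lemma}\label{reg}
Let $I=[t_1,t_2]$. Suppose that $|I|$, $\int_I\pi$,
$\|(\psi,\zeta)(t_1)\|_\infty$ and the suprema over $I$ of $E$, $v$ and $1/v$ are
at most $K$. Then, for every $t'\in(t_1,t_2)$,
\begin{gather*}
\sup_I\big(\|(\phi,\psi,\zeta)\|+\|u\|_\infty\big)
+\int_I\|(u_x,\theta_x)\|^2dt\le C(K),\\
\sup_{[t',t_2]}\|(u_x,\theta_x)\|
+\int_{t'}^{t_2}\|(u_t,\theta_t)\|^2dt\le C(K,t'-t_1).
\end{gather*}
\end{lemma}

\begin{proof}
We may freeze the profile at time $t_1$. The function
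$\mathsf h=c_v\zeta+\psi^2/2$ solves
$\mathsf h_t=(\psi\sigma+q)_x+\sigma U_x$. Test this equation with $\mathsf h$,
and test $\psi_t=(\sigma+P)_x-P_x$ with $C_1(\psi+\psi^3)$. For $C_1$ large, the
second identity absorbs the term $\int(1+\psi^2)u_x^2$ in the first. So
$\mathcal Y=\int\big(\mathsf h^2+C_1(\psi^2+\psi^4/2)\big)dx$ satisfies
\[
\mathcal Y'+c\|(u_x,\theta_x)\|^2\le C(1+\mathcal Y)+C\int\psi^2\theta^2
\le C(1+\|\theta\|_\infty)(1+\mathcal Y).
\]
By \eqref{thmax}, Gronwall's inequality applies. Next, $\psi$ solves
$\psi_t-(\psi_x/v)_x=(U_x/v+P-p)_x-P_x$, where $U_x/v+P-p$ and $P_x$ are bounded
in $L^\infty(I;L^2)$. The maximum estimate for uniformly parabolic equations in
one space dimension \cite[Ch.~III, \S\S7--8]{LSU} bounds $\|\psi\|_\infty$ in
terms of these norms, $\sup_I\|\psi\|$ and $\|\psi(t_1)\|_\infty$. This proves
the first estimate.

For the second, use $v\sigma_t=\sigma_{xx}-\gamma\sigma u_x-(\gamma-1)q_x$. Test
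it with $\tilde\sigma=\sigma+P$, and test the temperature equation with
$\theta_t$. Since $\|f\|_\infty^2\le2\|f\|\|f_x\|$, we get
\begin{align*}
\frac d{dt}\int v\tilde\sigma^2+\|\sigma_x\|^2
&\le C\big(1+\|(u_x,\theta_x)\|^2\big)\big(1+\|\tilde\sigma\|^2\big),\\
\frac d{dt}\int\frac{\nu\theta_x^2}v+c_v\|\theta_t\|^2
&\le C\|\sigma\|_\infty^2\|u_x\|^2+C\|u_x\|_\infty\|\theta_x\|^2.
\end{align*}
The integrals $\int_I\|\tilde\sigma\|^2$ and $\int_I\|\theta_x\|^2$ are already
bounded. Start from a time in $(t_1,t')$ at which both integrands are bounded,
and apply Gronwall's inequality to the two lines in turn. For the second line,
use $u_x=v\sigma+R\theta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exist}]
\emph{Existence.} Approximate $W_0$ in $L^2$ and almost everywhere by smooth data
that equal $W_\pm$ for large $|x|$, with uniform bounds in \eqref{H}. By the
classical local theory (see \cite{KS,HW}), each has a strong solution. It
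persists as long as $1/v$, $1/\theta$ and the $H^1$ norm of the perturbation stay
bounded.

Fix $T$. Proposition \ref{prA}, with $L$ large, bounds $E$ and $\int\pi$. Lemmas
\ref{press} and \ref{cold} then bound $\int\av p\,dt$ and $1/\theta$. Estimates
\eqref{vup} and \eqref{vlow} bound $v$ and $1/v$, so Lemma \ref{reg} applies. All
these bounds are uniform in the approximation. Since
$\partial_x\int_\tau^t\sigma=u(t)-u(\tau)$, differentiating \eqref{rep} bounds
$\|v_x\|$ for each approximate solution. These solutions are therefore global.

By the uniform bounds, along a subsequence $u$ and $\theta$ converge locally
uniformly for $t>0$, and $\int_0^t\sigma$ converges locally uniformly for
$t\ge0$. By \eqref{rep}, $v$ converges almost everywhere. The limit solves
\eqref{NS1} and has the required bounds. It is continuous in $L^2$ up to $t=0$,
because $\psi$ and $\mathsf h$ belong to $L^2(0,T;H^1)\cap H^1(0,T;H^{-1})$ and
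$\psi$ is bounded.

\emph{Uniqueness.} Let $\Delta$ denote the difference of two solutions $W_1$ and
$W_2$. Put $\Psi=\int_0^t\Delta\sigma$ and $\Xi=\int_0^t\Delta(u\sigma+q)$. Then
$\Psi_x=\Delta u$ and $\Xi_x=\Delta(c_v\theta+u^2/2)$, and
\begin{align*}
v_1\Psi_t&=\Delta u_x-R\Delta\theta-\sigma_2\Delta v,\\
v_1\Xi_t&=\Delta(\nu\theta+u^2/2)_x-R\Delta(u\theta)-(u_2\sigma_2+q_2)\Delta v.
\end{align*}
Test these equations with $C_1\Psi$ and $\Xi$, where $C_1$ is large. Since the
$u_i$ are bounded,
\[
\frac d{dt}\int v_1(C_1\Psi^2+\Xi^2)+c\|\Delta(u,\theta)\|^2
\le C\Big(1+\sum_{i=1}^2\|(u_i,\theta_i)_x\|^2\Big)\|(\Psi,\Xi,\Delta v)\|^2,
\]
with constants depending on the two solutions. By \eqref{rep},
$\|\Delta v(t)\|^2\le C\sup_{\tau\le t}\|\Psi\|^2+C\int_0^t\|\Delta\theta\|^2$.
Gronwall's inequality gives $W_1=W_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
By Proposition \ref{prB} and \eqref{vup}, $v$ is bounded above for all time.
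Hence $\|z_x\|^2\le C_0\pi(t)+o(1)$. The set where $|z|\ge1/2$ has measure at most
$CE$. So $\|z(t)\|_\infty\le1$ whenever $t$ is large and $\pi(t)$ is small. This
is the case on at least half of every sufficiently late unit interval. Since
$\int_{t-1}^t\av p\le C_0$ by \eqref{glob}, estimate \eqref{vlow} bounds $v$
from below for all time.

At the times just found, $\|(\psi,\zeta)\|_\infty\le C_0$. Starting from them,
Lemma \ref{reg} shows that for large $t$
\[
\|\phi(t)\|+\|(\psi,\zeta)(t)\|_{H^1}
+\int_t^{t+1}\|(\psi_t,\zeta_t)\|^2d\tau\le C_0.
\]
Thus $(\psi,\zeta)$ is bounded and uniformly continuous for large $t$. Moreover
\[
\int_t^{t+1}\|(\psi,\zeta)\|_\infty^4d\tau
\le C_0\int_t^{t+1}\|(\psi_x,\zeta_x)\|^2d\tau\to0.
\]
It follows that $\|(\psi,\zeta)(t)\|_\infty\to0$.

Finally fix $K$ and $L$, and integrate \eqref{sig} over $[\tau,t]$, where
$t-K\le\tau\le t$. As $t\to\infty$, the increment of $\Lambda$ tends to zero
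uniformly, because $\psi\to0$ uniformly and $\int_{t-K}^t\|u_x\|^2\to0$. Also
$|\av{p-P}|\le C_0L^{-1/2}$, and the derivatives of the profile tend to zero.
Letting $t\to\infty$ and then $L\to\infty$, we find
\[
\int_\tau^t\sigma(\tau',x)\,d\tau'=-(t-\tau)P(t,x)+o(1)
\]
uniformly in $x$ and $\tau$. Formula \eqref{rep}, with $t_1=t-K$, now gives
\[
v(t,x)=V(t,x)+e^{-KP(t,x)}\big(v(t-K,x)-V(t,x)\big)+o(1).
\]
Since $K$ is arbitrary, $\|\phi(t)\|_\infty\to0$. This proves Theorem \ref{th3},
and with it Theorem \ref{th2}.
\end{proof}

\end{document}
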